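# Exact Critical Amplitudes of the Gaussian Model on Sierpinski Gaskets of Any Base and Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading critical behavior of the Gaussian model on Sierpinski gaskets of every dimension $d\ge2$ and base $b\ge3$. The oscillating amplitudes of the correlation length and of the energy are obtained in closed form, with proofs. They are periodic in $\ln|\ln(K_c-K)|$ when $b=d+1$, and in $|\ln(K_c-K)|^{1/2}$ on all other gaskets. We also determine the susceptibility, the number of walks and the size of the ideal chain up to bounded factors. The chain size obeys finite-size scaling while the correlation length does not, which reconciles two exponents proposed for $d=2$, $b=3$.

## I. INTRODUCTION

On a hierarchical lattice of nonuniform coordination, the recursion relations of the Gaussian model can be singular at the critical fixed point. The associated ideal chain is then trapped near the best-connected sites. Maritan [1] found lattices on which its end-to-end distance $R_N$ grows as a power of $\ln N$, or as the exponential of a fractional power of $\ln N$. This work was extended in Ref. [2], and planar gaskets of small base were treated in Ref. [3]. These studies rest on perturbative analysis of the recursions and on finite-size scaling. For the planar $b=3$ gasket they give $R_N\sim(\ln N)^{\ln3/\ln2}$.

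Knežević and Knežević [4] later returned to that lattice. With $\delta=K_c-K$ and $L=|\ln\delta|$, they argued by asymptotic matching that the correlation length behaves as $\xi\sim L^{\Phi}$, with $\Phi=\ln(3/2)/\ln2$ in place of $\ln3/\ln2$. For the energy they obtained $E\sim\delta^{-1}L^{-\Psi}$, with $\Psi=\ln6/\ln2$. They observed numerically that both amplitudes are periodic in $\ln L$, but gave no expression for them.

Periodic corrections to power laws are a familiar effect of discrete scale invariance [5], and have been analyzed for regular renormalization maps [6,7]. Explicit amplitudes with cusps arise from a recursion involving a minimum in a different model [8]. We know of no explicit amplitudes, or proofs, for the singular recursions considered here.

We supply both. For the lattice of Ref. [4] our results read

$$\xi\simeq\frac3\gamma\Big(\frac L\gamma\Big)^{\Phi}\frac{(2/3)^t}{4-2^t},\qquad E\simeq\frac{6^t}{14\,\delta}\Big(\frac L\gamma\Big)^{-\Psi}.\tag{1}$$

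Here $t$ is the fractional part of $\log_2(L/\gamma)$, and $e^{-\gamma}$ is the constant called $\kappa$ in Ref. [4]. The formula for $E$ holds away from its jumps. We obtain such formulas for all $d\ge2$ and $b\ge3$, and we prove the growth law of $R_N$ at fixed $N$ with no scaling hypothesis. The decimation scheme, and the idea of following the critical orbit up to a crossover level, are taken from Refs. [1–4].

Section II contains the model, the derivations and the three resulting theorems. Section III gives our conclusions.

## II. THE MODEL AND ITS ANALYSIS

**The lattices.** Let $q=d+1$. The generator $\Gamma$ has as sites the vectors $x\in\mathbb N_0^q$ with $\sum x_i=b$, and its corners are the sites $be_i$. Its cells are the $M=\binom{b+d-1}{d}$ sets $\{x'+e_1,\dots,x'+e_q\}$ with $x'\in\mathbb N_0^q$ and $\sum x_i'=b-1$. Two sites are neighbors if they share a cell.

The lattice $\mathcal L_0$ is a unit simplex, and $\mathcal L_{r+1}$ is obtained by placing a copy of $\mathcal L_r$ in each cell of $\Gamma$. Thus $\mathcal L_r$ has side $b^r$ and $V_r\simeq vM^r$ sites, where $v=[\binom{b+d}{d}-q]/(M-1)$. The copies of $\mathcal L_j$ inside it are called $j$-cells.

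A site of $\Gamma$ lies in $\nu(x)$ cells, where $\nu(x)$ is its number of nonzero coordinates. The maximum of $\nu$ is $m=\min(b,q)\ge3$. Sites with $\nu=m$ are called *hubs*, and the other non-corner sites *ordinary*. We put $h=b-m+1$ and distinguish two classes.

- **Class I:** $b=d+1$. There is a single hub.
- **Class II:** $b\ne d+1$. There are several hubs, and they form a connected graph.

Let $\mu$ be the largest eigenvalue of the adjacency matrix $J_H$ of the hubs, and $\phi_0$ its positive unit eigenvector. For $b\le q$ one has $\mu=b(q-b)$. For $d=2$ one has $\mu=2+4\cos(2\pi/b)$, with $\phi_0\propto\sum_i\sin(2\pi x_i/b)$.

Let $J_r$ be the adjacency matrix of $\mathcal L_r$. The partition function is

$$\mathcal Z=\int\prod_x dS_x\,\exp\big[-\tfrac12\langle S,(1-KJ_r)S\rangle\big].$$

The correlation function is $G=(1-KJ_r)^{-1}$, and $1/K_c=\lim\|J_r\|$. For $K<K_c$, with $o,o'$ two corners of $\mathcal L_r$ and $r\to\infty$, we define

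$$\frac1\xi=-\lim\frac{\ln G(o,o')}{b^r},\qquad E=\lim\frac1{V_r}\sum_{\langle xx'\rangle}G(x,x'),\qquad \chi=\lim\frac{\langle\mathbf 1,G\mathbf 1\rangle}{V_r}.\tag{2}$$

Positive constants $c,C$ depend only on $d$ and $b$. The sign $\asymp$ means that a ratio stays between such constants, and $\simeq$ that it tends to 1. A dot denotes $d/dK$, and a star a value at $K_c$.

**Recursion relations.** Give each step of a walk the weight $K$, and consider walks in $\mathcal L_j$ that visit corners only at their two ends. Let $A_j$ be the total weight of those returning to a given corner, and $B_j$ that of those joining two given corners. Then $A_0=0$ and $B_0=K$. Integrating out the interiors of the $j$-cells gives

$$T=\operatorname{diag}[1-\nu(x)A]-BJ_\Gamma,\qquad A'=A+B^2\langle a_1,T^{-1}a_1\rangle,\qquad B'=B^2\langle a_1,T^{-1}a_2\rangle.\tag{3}$$

Here $T$ acts on the non-corner sites of $\Gamma$, $a_i$ is the indicator of the neighbors of corner $i$, and a prime denotes the next level. We write $\epsilon=1-mA$ and record three facts.

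(a) $K\le K_c$ holds exactly when all $T_j$ are positive definite. Indeed, positivity of $T_0,\dots,T_{r-1}$ means positivity of $1-KJ_r$ on the interior of $\mathcal L_r$. That interior contains a copy of $\mathcal L_{r-1}$, and $\|J_r\|$ increases strictly. For $K\le K_c$ we have $\epsilon_j>0$ and $A_{j+1}\ge A_j+B_j^2$, so $B_j\to0$.

(b) $A_j$ and $B_j$ have nonnegative Taylor coefficients in $K$. For $j\ge1$ they are diagonal and off-diagonal elements, between symmetry-related vectors, of $K^2(1-KJ^\circ)^{-1}$, where $J^\circ$ is the interior adjacency matrix. The $K$-derivative of this matrix is positive definite, so $0\le\dot B_j\le\dot A_j$.

(c) Expand (3) in paths on $\Gamma$. A path with $\ell$ steps and $k$ visits to hubs has weight at most $(mB)^\ell\epsilon^{-k}$. Hubs are at least $m-1$ steps from every corner, so $k\ge1$ implies $\ell-k\ge2m-3$.

A path between corners 1 and 2 has $\ell\ge b$. If it visits a hub $x$, then $\ell\ge2b-x_1-x_2\ge b+m-2$. The path through the hubs $(h+1-i,i,1,\dots,1,0,\dots,0)$, $1\le i\le h$, attains this length with $k=h$.

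Summing geometric series, we find $c_0>0$ such that $B<c_0\epsilon$ implies that $T$ is positive definite and

$$A'-A\le CB^2,\qquad B'\le C(B^b+B^{b+m-2}\epsilon^{-h})\le CB^3.\tag{4}$$

For $c_0$ small, the open region $B<c_0\epsilon$ is therefore invariant.

We next isolate the singular part of (3), for small $B$ and $0\le A\le1/m$. The ordinary sites have diagonal entries at least $1/m$, so they can be eliminated analytically. The hubs then acquire a matrix $Q=\epsilon-BJ_H-B^2W$ and are coupled to corner $i$ by a vector $B^{m-1}f_i$. Each corner gains a term $B^2p$, and two corners are coupled by $B^b\tau$. The functions $W,f_i,p,\tau$ are analytic in $(A,B)$. At $B=0$ we have $\tau>0$, and $f_i$ is nonnegative and nonzero.

The lowest eigenvalue of $Q$ is simple and has the form

$$\eta=\epsilon-\mu B-B^2\lambda(A,B),\tag{5}$$

with $\lambda$ analytic and an analytic unit eigenvector $\phi=\phi_0+O(B)$. Write $Q^{-1}=\phi\phi^T/\eta+Q^\perp$. In class I, $Q^\perp=0$. In class II the other eigenvalues of $Q$ exceed $\eta+cB$, so for $\eta>0$ we have $Q^\perp=O(B^{-1})$, with first partial derivatives $O(B^{-2})$.

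By symmetry $g=\langle f_i,\phi\rangle\asymp1$ does not depend on $i$. Hence

$$A'=A+s+\alpha,\qquad B'=s+\beta,\qquad s=\frac{g^2B^{2m-2}}\eta,\tag{6}$$

where

$$\alpha=B^2p+B^{2m-2}\langle f_1,Q^\perp f_1\rangle,\qquad \beta=B^b\tau+B^{2m-2}\langle f_1,Q^\perp f_2\rangle.$$

Thus $\alpha=O(B^2)$, $\nabla\alpha=O(B)$, $\beta=O(B^3)$ and $\nabla\beta=O(B^2)$.

We shall also need the estimate, uniform in $\eta>0$,

$$B'\asymp B^b+\frac{B^{2m-2}}\eta\Big(\frac B\epsilon\Big)^{h-1}.\tag{7}$$

In class I it follows at once from (6), since $h=1$. In class II, first let $\eta\le cB$ with $c$ small. Then $\epsilon\asymp B$ and $s$ dominates the $Q^\perp$ term, which gives (7). If $\eta>cB$, then $\eta\asymp\epsilon$. The lower bound now comes from the side of $\Gamma$ and the hub path in (c). The upper bound comes from (4) if $B<c_0\epsilon$, and from (6) otherwise.

**The critical orbit.** In this part $K=K_c$. The orbit never enters the region $B<c_0\epsilon$. If it did, so would the orbit of a slightly larger $K$, contradicting (a). Hence

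$$\epsilon_j\le B_j/c_0\to0.\tag{8}$$

In class I the hub has $qd$ neighbors with $\nu=d$, and a corner has $d$ neighbors with $\nu=2$. At $(A,B)=(1/q,0)$ this gives $W=q^2d$ and $qp=q^2d/(d-1)$. Equation (6) becomes

$$\epsilon_{j+1}=\eta_j-qs_j+\frac{q^2d(d-2)}{d-1}B_j^2+O(B_j^3).\tag{9}$$

With (8) at level $j+1$, it follows that $\eta_j\le C(s_j+B_j^2)$. Since $\eta_js_j=g^2B_j^{2d}$, we get $\eta_j=O(B_j^2)$ and so $\epsilon_j=O(B_j^2)$. Now $qs_j\le\epsilon_j$, so $B_{j+1}=O(B_j^2)$ and the left side of (9) is $O(B_j^4)$.

For $d\ge3$, (9) gives $s_j\asymp B_j^2$. For $d=2$ it gives $\eta_j=3s_j+O(B_j^3)$, and $g=6+O(B_j)$ yields $s_j\simeq2\sqrt3B_j^2$, as in Ref. [4]. In both cases $B_{j+1}\asymp B_j^2$. Put $\omega=s/\eta$. Then there is a constant $\gamma>0$ such that

$$\ln(1/B_j)=\gamma2^j+O(1),\qquad \eta_j\asymp B_j^{2d-2},\qquad\omega_j\asymp B_j^{4-2d}.\tag{10}$$

For $d=2$, more precisely, $\omega_j=\frac13+O(B_j)$.

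In class II, (5) gives $\epsilon_j\ge cB_j$. If $\eta_j\ge B_j^2$ for a large $j$, then (6) gives $B_{j+1}=O(B_j^2)$ and $\epsilon_{j+1}\ge cB_j/2$, contradicting (8). Thus $\epsilon_j=\mu B_j+O(B_j^2)$. Inserting this in $\epsilon_{j+1}=\epsilon_j-mB_{j+1}+O(B_j^2)$, we find

$$B_{j+1}=e^{-\sigma}B_j+O(B_j^2),\qquad\sigma=\ln(1+m/\mu).$$

Up to factors $1+O(e^{-\sigma j})$ it follows that

$$B_j=\text{const}\cdot e^{-\sigma j},\qquad\eta_j=\text{const}\cdot B_j^{2m-3},\qquad\omega_j=\text{const}\cdot B_j^{4-2m}.\tag{11}$$

In both classes $s_j^*\asymp B_{j+1}^*$ and $\omega_j^*\ge c$.

**The crossover.** Let $K\le K_c$. Since $B_j\le B_j^*$, the expansions above apply for all $j$ beyond a fixed $j_0$. The levels below $j_0$ contribute only bounded terms in what follows.

Put $y=-\dot\eta$. By (5) and (b),

$$y=m\dot A+\mu\dot B+O(B)\dot A\asymp\dot A.$$

Also $\dot s=\omega y+O(s/B)\dot A$, and $s/B=g\sqrt\omega\,B^{m-2}\le CB(1+\omega)$. Differentiating (6) therefore gives

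$$\dot A'=\dot A+\omega y+O(B)(1+\omega)y,\qquad\dot B'=\omega y+O(B)(1+\omega)y.\tag{12}$$

In particular $y_{j+1}\asymp(1+\omega_j)y_j$. If $\mu=0$ or $\omega_j\ge1/B_j^*$, we have the sharper relation

$$y_{j+1}=y_j\,[1+(m+\mu)\omega_j]\,[1+O(B_j^*)].\tag{13}$$

Define the scales $\delta_j=\eta_j^*/y_j^*$. Then

$$y_j^*\asymp\omega_{j-1}^*y_{j-1}^*\asymp B_j^*/\delta_{j-1},\qquad\delta_{j-1}/\delta_j\asymp B_j^*/\eta_j^*\to\infty.\tag{14}$$

In class I, (10) and (13) give $\ln y_j^*=(2d-4)\gamma2^j+O(j)$. In class II, (11) and (13) give $\ln(\delta_{j-1}/\delta_j)=2(m-2)\sigma j+\text{const}+O(e^{-\sigma j})$. Hence, with a real constant $x_0$,

$$\ln\frac1{\delta_j}=\begin{cases}(4d-6)\gamma2^j+O(j)&\text{(I)},\\ (m-2)\sigma(j+x_0)^2+O(1)&\text{(II)}.\end{cases}\tag{15}$$

Accordingly we introduce the variable

$$X=\log_2\frac{L}{(4d-6)\gamma}\quad\text{(I)},\qquad X=\sqrt{\frac{L}{(m-2)\sigma}}-x_0\quad\text{(II)}.\tag{16}$$

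Define $n$ by $\delta_n<\delta\le\delta_{n-1}$, and put $t=X-n+1$. By (15), $t$ lies in $[0,1]$ up to an error $O(n2^{-n})$ in class I and $O(1/n)$ in class II. If $t$ stays in a compact subset of $(0,1)$, then $\delta_n\ll\delta\ll\delta_{n-1}$.

**Lemma.** *As $\delta\to0$ the following hold, uniformly in $j$.*

*(i) For $j_0\le j<n$, $\omega_j=\omega_j^*e^{O(\delta/\delta_j)}$ and $y_j/\eta_j\le C/\delta_j$.*

*(ii) $B_n\asymp B_n^*$, $y_n\asymp y_n^*$ and $\eta_n\asymp y_n^*\delta\le CB_n^*$. If $\delta_n\ll\delta\ll\delta_{n-1}$, then $y_n/\eta_n\simeq1/\delta$.*

*(iii) For $j>n$,*

$$\eta_j\asymp\epsilon_j\simeq\epsilon_{n+1}\asymp B_{n+1}^*+y_n^*\delta,\qquad B_{j+1}\le CB_j^3,\qquad\omega_j\le CB_j^2,\qquad y_j\asymp y_{n+1}.$$

*In class I, moreover, $\eta_j\simeq\eta_{n+1}$ and $y_j\simeq y_{n+1}$.*

*Proof.* Since $\dot A_j$ increases with $K$, we have $y_j\le Cy_j^*$. Thus $0\le\eta_j-\eta_j^*\le Cy_j^*\delta$, and $g_j/g_j^*=1+O(y_j^*\delta)$. Jensen's inequality for the series $B_j(K)$, together with (14), gives

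$$1\ge B_j/B_j^*\ge(K/K_c)^{K_c\dot B_j^*/B_j^*}\ge e^{-C\delta/\delta_{j-1}}.$$

These bounds prove (i) and $B_n\asymp B_n^*$.

By (i), relation (13) applies for $j_0\le j<n$. For any fixed $i\ge j_0$ it gives

$$\frac{y_n}{y_n^*}=\frac{y_i}{y_i^*}\exp O\Big(\sum_{j\ge i}B_j^*+\frac\delta{\delta_{n-1}}\Big).$$

So $y_n\asymp y_n^*$. Letting $i\to\infty$ after $\delta\to0$ shows that $y_n\simeq y_n^*$ when $\delta\ll\delta_{n-1}$. The same holds at every coupling in $[K,K_c]$. Integration gives $\eta_n-\eta_n^*\asymp y_n^*\delta$, with $\simeq$ when $\delta\ll\delta_{n-1}$. Together with (14), this proves (ii). It also shows that $\eta_n\ge(1+c)\eta_n^*$.

Now integrate $y_{n+1}\asymp(1+\omega_n)y_n$ over $[K,K_c]$, using $\eta_n$ as the variable:

$$\eta_{n+1}-\eta_{n+1}^*\asymp\int_{\eta_n^*}^{\eta_n}\Big[1+\frac{(B_n^*)^{2m-2}}{\eta^2}\Big]d\eta\asymp y_n^*\delta+B_{n+1}^*.$$

Since $\eta_{n+1}^*\le CB_{n+1}^*$, we obtain $\epsilon_{n+1}\asymp\eta_{n+1}\asymp B_{n+1}^*+y_n^*\delta$. In particular $B_{n+1}\le C\eta_{n+1}$. Then (6) gives $B_{n+2}=O(B_{n+1}^3)$ and $\epsilon_{n+2}=\epsilon_{n+1}-O(B_{n+1}^2)$. The orbit has therefore entered the invariant region of (c), and the rest of (iii) follows from (4), (5) and (12). ∎

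**The correlation length.** The effective matrix on the corners of $\mathcal L_r$ has diagonal entries $1-A_r\ge2/3$ and off-diagonal entries $-B_r\to0$. Hence $G(o,o')\asymp B_r$, and $1/\xi=\lim b^{-j}u_j$ with $u_j=\ln(1/B_j)$.

At level $n$ the factor $(B/\epsilon)^{h-1}$ in (7) is $\asymp1$. In class I this is because $h=1$, and in class II because $\epsilon_n\asymp B_n$ by (ii). Therefore

$$u_{n+1}=\min\{bu_n^*,\ u_{n+1}^*+\ln(\delta/\delta_n)\}+O(1).\tag{17}$$

Put $w=\ln(1/\epsilon_{n+1})$, so that $w\le u_{n+1}+O(1)$. For $j>n$, (7) and (iii) give

$$u_{j+1}=\min\{bu_j,\ (b+m-2)u_j-hw\}+O(1).\tag{18}$$

In class I, (18) reduces to $u_{j+1}=bu_j+O(1)$, because $h=1$ and $m\ge3$. Thus $1/\xi=b^{-n-1}[u_{n+1}+O(1)]$. By (15),

$$\ln(\delta/\delta_n)=(2d-3)(2-2^t)\gamma2^n+O(n),$$

so that

$$u_{n+1}=\gamma2^n\min\{b,\ 2+(2d-3)(2-2^t)\}+O(n).$$

In class II, (ii) and (iii) give $w=\sigma n+O(1)$, and (15) gives $\ln(\delta/\delta_n)=2(m-2)\sigma n(1-t)+O(1)$. So $u_{n+1}=wU(t)+O(1)$, where

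$$U(t)=\min\{b,\ 1+2(m-2)(1-t)\}.$$

In units of $w$, the map in (18) is $U\mapsto\min\{bU,P(U)\}$, with $P(U)=(b+m-2)U-h$. Starting from $U\ge1$, the iterates grow at least threefold at each step. They follow $P$ until they reach $h/(m-2)$, which takes a bounded number of steps, and are multiplied by $b$ from then on. The errors in (18) therefore accumulate to

$$\frac1\xi=b^{-n-1}\big[w\,\Theta(U(t))+O(1)\big],\qquad\Theta(U)=\min_{k\ge0}b^{-k}P^k(U),$$

where $P^k$ is the $k$th iterate.

Finally we substitute $n=X+1-t$. The resulting amplitudes are Lipschitz in $t$ and take equal values at $t=0$ and $t=1$. In class II this uses $b\,\Theta(1)=\Theta(\min\{b,2m-3\})$. We may thus replace $t$ by the fractional part of $X$ within the stated errors, and have proved the following.

**Theorem 1.** *Let $t$ be the fractional part of $X$. In class I,*

$$\xi=\frac b\gamma\Big(\frac b2\Big)^{X}\frac{(b/2)^{1-t}}{\min\{b,\ 2+(2d-3)(2-2^t)\}}\,\big[1+O(X2^{-X})\big].$$

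*In class II,*

$$\xi=\frac{b^X}{\sigma X}\,\frac{b^{2-t}}{\Theta(U(t))}\,\big[1+O(1/X)\big].$$

Both amplitudes are continuous, periodic and nonconstant. In class I we have $\xi\asymp L^{\log_2(b/2)}$, and $d=2$ gives the first formula in (1). The logarithmic slope of that formula with respect to $L$ is $2^t/(4-2^t)$. It runs from $1/3$ to $1$ in every period, which accounts for the unstable direct estimates of $\Phi$ reported in Ref. [4].

As an example from class II, the planar $b=4$ gasket has $\sigma=\ln(5/2)$ and amplitude $4^{2-t}/\min\{3-2t,(13-10t)/4\}$.

**The energy.** The determinant of $1-KJ_r$ factorizes over the levels. By (iii), the factor from the corners of $\mathcal L_r$ has a logarithmic derivative bounded in $r$. Hence

$$E=\frac1{2v}\sum_{j\ge0}M^{-j-1}\mathcal E_j,\qquad\mathcal E_j=-\frac d{dK}\ln\det T_j.\tag{19}$$

The matrices $T_j^{-1}$ and $-\dot T_j$ have nonnegative entries, $-\dot T_j$ has diagonal entries at least $\dot A_j$, and $\|T_j^{-1}\|\asymp1/\eta_j$. So $\mathcal E_j\asymp y_j/\eta_j$. Separating the eigenvalue $\eta_j$ of $Q$ gives

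$$\mathcal E_j=y_j/\eta_j+O(y_j/B_j),$$

and in class I the error is only $O(y_j)$.

By (i) and (14), the levels $j<n$ contribute $O(M^{-n}/\delta_{n-1})$ to (19). By (ii), $\mathcal E_n\asymp1/\delta$, and $\mathcal E_n\simeq1/\delta$ when $\delta_n\ll\delta\ll\delta_{n-1}$.

For $j>n$ we use (iii) and $\delta\,\omega_ny_n\asymp s_n\asymp B_{n+1}^*\delta_n/\delta$. This gives

$$\delta\,\mathcal E_j\asymp\frac{Y+\delta_n/\delta}{1+Y},\qquad Y=\frac{y_n^*\delta}{B_{n+1}^*}.\tag{20}$$

The right side is bounded, so $E\asymp M^{-n}/\delta$ always.

Now let $t$ stay in a compact subset of $(0,1)$. In class II, $Y\asymp\delta/\delta_{n-1}\to0$, so the levels $j>n$ are negligible. In class I,

$$\ln Y=[2d-2-(2d-3)2^t]\,\gamma2^n+O(n),$$

which changes sign at $t_0=\log_2[(2d-2)/(2d-3)]$. For $t>t_0$ the higher levels are again negligible. For $t<t_0$ we have $Y\to\infty$. Then $\eta_{n+1}=\eta_n+O(B_{n+1}^*)\simeq\eta_n$. Also $\omega_n=O(1/Y)$, so $y_{n+1}\simeq y_n$ by (13). By (iii), every level $j\ge n$ then has $\mathcal E_j\simeq1/\delta$. Summing (19) gives our second result, in which we set $t_0=0$ for class II.

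**Theorem 2.** *As $\delta\to0$, $E\asymp M^{-X}/\delta$. If the fractional part $t$ of $X$ stays away from $0$, $t_0$ and $1$, then*

$$E\simeq\frac{M^{-X}}{2v\,\delta}\,M^{t-2}\times\begin{cases}M/(M-1),&t<t_0,\\ 1,&t>t_0.\end{cases}$$

For $d=2$, $b=3$ we have $M=6$, $v=7/5$ and $t_0=1$, which gives the second formula in (1). The amplitude is a sawtooth that falls by a factor of 6 once per period. In class I with $d\ge3$ there are two jumps per period.

**The susceptibility and the ideal chain.** Let $H_j$ be the weight of the walks of positive length that start at a given corner of $\mathcal L_j$ and never visit a corner again. Decimation turns a uniform field into $\zeta_j(x)=1+\nu(x)H_j$, and

$$\chi=\frac1v\sum_{j\ge0}M^{-j-1}\langle\zeta_j,T_j^{-1}\zeta_j\rangle,\qquad H_{j+1}=H_j+B_j\langle a_1,T_j^{-1}\zeta_j\rangle.\tag{21}$$

The corners of $\mathcal L_r$ do not contribute, because $H_r$ stays bounded by (22) below and (iii).

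The vector $BT^{-1}a_1$ equals $\sqrt\omega\,\phi+O(B)$ on the hubs, and is $O(B)(1+\sqrt\omega)$ on the ordinary sites. With $\hat H_j=1+mH_j$ and $\Sigma=\sum_x\phi_0(x)$, we obtain

$$\hat H_{j+1}=\hat H_j\,\big[1+m\Sigma\sqrt{\omega_j}\big]\,[1+O(B_j)].\tag{22}$$

Define

$$\theta=2+\sqrt3\quad\text{for }(d,b)=(2,3),\qquad\theta=\frac{m^2\Sigma^2}{m+\mu}\quad\text{otherwise}.$$

Since $\Sigma^2\ge\max(1,\mu)$, we have $\theta>1$.

Let $\Pi_j=\hat H_j^2/y_j$. For $j_0\le j<n$, combining (22) with (10), (11), (13) and (i) gives

$$\Pi_{j+1}/\Pi_j=\theta\exp O(B_j^*+\delta/\delta_j).$$

Moreover $\Pi_{n+1}\asymp\Pi_n$, and $\Pi_j\asymp\Pi_{n+1}$ for $j>n$ by (iii). Thus $\Pi_j\asymp\theta^{\min(j,n)}$. Since $\langle\zeta_j,T_j^{-1}\zeta_j\rangle\asymp\hat H_j^2/\eta_j\asymp\Pi_j\mathcal E_j$, our estimates of $\mathcal E_j$ give

$$\chi\asymp\delta^{-1}(\theta/M)^n.\tag{23}$$

Now give equal weight to all $N$-step walks on $\mathcal L_r$, with any starting site, and let $r\to\infty$. Let $Z_N$ be their number per site, and $R_N$ their root mean square Euclidean end-to-end distance. These limits exist because gluing $M$ copies of $\mathcal L_r$ affects a bounded number of $N$-step walks. Adding a step changes $Z_N$ and $R_N+1$ by bounded factors, so we may take $N$ even. From here on $\delta=1/N$, so that $K^N\asymp K_c^N$.

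Put $z_N=K_c^NZ_N$. Since $\|K_cJ_r\|\le1$, we have $z_{N'}\le z_N$ whenever $N$ is even and $N'\ge N$. Regard $\chi=\sum_{N'}Z_{N'}K^{N'}$ as a function of $\delta$. The usual monotonicity argument gives, for $\Lambda>1$,

$$cNz_N\le\chi(1/N),\qquad\chi\big(1/(\Lambda N)\big)\le C\chi(1/N)+C\Lambda Nz_N.$$

For fixed $\Lambda$ and large $N$, the level $n$ changes by at most 1 between these two values of $\delta$. So (23) gives $\chi(1/(\Lambda N))\ge c\Lambda\chi(1/N)$. Choosing $\Lambda$ large, we conclude that

$$z_N\asymp(\theta/M)^n.\tag{24}$$

To bound $R_N$ from above, take two $k$-cells $\Delta,\Delta'$ with $k=n+k_0$, $k_0\ge2$. Suppose that their corner sets $\partial\Delta,\partial\Delta'$ are $D\ge1$ steps apart on the decimated lattice. By path expansion, $G$ between these corners is at most $\epsilon_k^{-1}(CB_k/\epsilon_k)^D$.

The positive functions $F=G\mathbf 1_{\partial\Delta}$ and $F'=G\mathbf 1_{\partial\Delta'}$ satisfy $KJ_rF\le F$ and $KJ_rF'\le F'$. For $x\in\Delta$ and $x'\in\Delta'$ it follows that

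$$\big[(KJ_r)^N(x,x')\big]^2\le\frac{F'(x)}{F'(x')}\,\frac{F(x')}{F(x)}.$$

Inside $\Delta$, the functions $F$ and $F'$ are the same nonnegative combination of their corner values, and $F\ge1$ on $\partial\Delta$. Hence $F'(x)/F(x)\le\max_{\partial\Delta}F'$. The same argument applies in $\Delta'$, and therefore

$$(KJ_r)^N(x,x')\le C\epsilon_k^{-1}(CB_k/\epsilon_k)^D.$$

For given $x$ there are at most $M^kC^D$ such sites $x'$, each within distance $CDb^k$. All these walks together contribute at most $CM^kb^{2k}B_k/\epsilon_k^2$ to $z_NR_N^2$. By (iii),

$$B_k\le(CB_{n+1}^*)^{3^{k_0-1}},\qquad\epsilon_k\ge cB_{n+1}^*,\qquad B_{n+1}^*\le e^{-cn}.$$

For a sufficiently large fixed $k_0$ the contribution is thus $o(z_N)$. The remaining walks end in $k$-cells that coincide or touch, so $R_N\le Cb^n$.

For the lower bound, note that $J_r\ge-m$, because the adjacency matrix of each elementary simplex is at least $-1$. Also $1/K_c\ge2d$, because every non-corner site has degree at least $2d$. The spectrum of $KJ_r$ therefore lies in $[-3/4,1)$, and as quadratic forms

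$$0\le(KJ_r)^N\le C\delta\,G.$$

Let $j=n-k_1$ with $k_1\ge1$ fixed. Sites closer than $cb^j$ lie in $j$-cells that coincide or touch, and each $j$-cell touches a bounded number of others. By the Cauchy–Schwarz inequality, walks whose ends are that close contribute to $z_N$ at most

$$C\delta\,V_r^{-1}\sum_\Delta\langle\mathbf 1_\Delta,G\mathbf 1_\Delta\rangle,$$

where the sum runs over all $j$-cells. Split each walk counted by $G$ at its first and last visits to $\partial\Delta$. This gives

$$\langle\mathbf 1_\Delta,G\mathbf 1_\Delta\rangle=\sum_{i<j}M^{j-1-i}\langle\zeta_i,T_i^{-1}\zeta_i\rangle+(1+H_j)^2\langle\mathbf 1_{\partial\Delta},G\mathbf 1_{\partial\Delta}\rangle.$$

By (i), the first term is at most $C\theta^j/\delta_{j-1}$. The second is at most $C\hat H_j^2\sum_{x\in\partial\Delta}G(x,x)$.

In $-\frac d{dK}\ln\det(1-KJ_r)\simeq2V_rE$, the interiors of the $j$-cells contribute a nonnegative amount. The decimated lattice contributes at least $\dot A_j\sum G(x,x)$, summed over its sites. This sum of $G(x,x)$ is therefore at most $CV_rE/y_j$.

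Altogether, for large $N$, the walks with close ends contribute at most

$$C\theta^j\Big(M^{-j}\frac\delta{\delta_{j-1}}+M^{-n}\Big)\le C\theta^{-k_1}z_N,$$

with $C$ independent of $k_1$. For large $k_1$ this is less than $z_N/2$, so $R_N\ge cb^n$. Since $n=X+O(1)$, we have proved the following.

**Theorem 3.** *As $\delta\to0$, $\chi\asymp\delta^{-1}(\theta/M)^X$. With $X$ evaluated at $\delta=1/N$,*

$$Z_N\asymp K_c^{-N}(\theta/M)^X,\qquad R_N\asymp b^X.$$

*In particular,*

$$R_N\asymp(\ln N)^{\ln b/\ln2}\quad\text{(I)},\qquad R_N\asymp\exp\bigg[\ln b\,\sqrt{\frac{\ln N}{(m-2)\ln(1+m/\mu)}}\,\bigg]\quad\text{(II)}.$$

## III. CONCLUSION

We have found the critical amplitudes of the correlation length and the energy on all Sierpinski gaskets with $d\ge2$ and $b\ge3$. The oscillations in $\ln|\ln\delta|$ observed in Ref. [4] occur exactly when the generator has a single hub, that is, when $b=d+1$. Every other gasket oscillates in $|\ln\delta|^{1/2}$, with period $[(m-2)\ln(1+m/\mu)]^{1/2}$.

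In each case the amplitudes are elementary functions. They involve a single further constant, $\gamma$ or $x_0$, which is fixed by the critical orbit and which we have not evaluated. The energy at its jumps, and the quantities of Theorem 3, are determined only up to bounded factors.

The results also settle the role of finite-size scaling. The size of a chain with a free starting site is of the order of the crossover scale $b^n$, as that hypothesis predicts. The exponential decay length is smaller. At $\delta=1/N$, the ratio $R_N/\xi$ is of order $\ln N$ in class I and $\sqrt{\ln N}$ in class II. On the planar $b=3$ gasket, the exponent $\ln3/\ln2$ of Refs. [1–3] and the exponent $\ln(3/2)/\ln2$ of Ref. [4] are therefore both correct, and they describe different lengths.
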